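\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}

\title{A Short Proof of the Characterization of Dominating Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diestel, Shelah and Stepr\={a}ns proved that a graph is dominating if and
only if it contains a uniform subdivision of the infinitely branching
tree~$T_\omega$, or $\bb$ disjoint subdivisions of~$T_\omega$, or $\dd$
disjoint rays. We give a short, self-contained proof. It treats uniform and
arbitrary subdivisions by one argument, and it needs no reduction to
subgraphs of small cardinality.
\end{abstract}

\maketitle

\section{Introduction}

A function $f\colon\omega\to\omega$ \emph{dominates} another such
function~$g$ if $f(n)\ge g(n)$ for all large~$n$. Two uncountable cardinals
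come with this relation. The cardinal~$\bb$ is the least size of an
\emph{unbounded} family of functions, one whose members are not all
dominated by a single function. The cardinal~$\dd$ is the least size of a
\emph{dominating} family, one that contains, for each~$g$, a function
dominating~$g$.

Families of functions arise from graphs when we label the vertices with
natural numbers and read off the labels along the rays. Halin conjectured a
characterization of the graphs in which no labelling produces an unbounded
family, and Diestel and Leader~\cite{DL} proved it. The graphs in which some
labelling produces a dominating family are themselves called
\emph{dominating}. Diestel, Shelah and Stepr\={a}ns~\cite{DSS} characterized
them by three kinds of subgraph; see~\cite{D} for an exposition of both
results.

Our purpose is to give a simpler proof of the second characterization,
Theorem~\ref{main} below. The proof in~\cite{DSS} first deals with graphs of
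order less than~$\bb$ and with graphs of order less than~$\dd$, by two
different arguments (Lemmas 3.2 and~3.3 there). It then reduces the general
case to these by two applications of a closure construction (Lemma~3.4
there), which allows rays to be rerouted into a small subgraph without
changing their labels.

We shall neither close off sets of vertices nor reroute rays. Instead we
prove one estimate, valid in graphs of any order, that holds at \emph{all
but finitely many vertices} of a ray. It is then enough to consult the
estimate on a small set which the ray meets infinitely often, and maximal
families of disjoint rays and trees provide such sets as they stand.

The tools for this estimate are adapted from~\cite{DSS}: ranking the
vertices by ordinals, passing to a suitable tail of a ray, and iterating
finite separators. In~\cite{DSS} the iteration is used only for arbitrary
subdivisions. With separators for paths of bounded length it covers uniform
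subdivisions too, which removes the separate argument that extracts
infinitely many disjoint paths in that case. For paths of bounded length our
lemmas have counterparts in finite graphs, in the bounds on weak colouring
numbers due to Kierstead and Yang~\cite{KY} and to
Dvo\v{r}\'ak~\cite[\S3]{Dv}, who uses a similar greedy ordering. For the
structure of graphs without a subdivided infinitely branching tree, see also
Seymour and Thomas~\cite{ST}. We assume no result from any of these papers.

\medbreak

The \emph{length} of a path is its number of edges. A \emph{ray} is a
one-way infinite path $x_0x_1\ldots$, and its \emph{tails} are the rays
$x_kx_{k+1}\ldots$. \emph{Disjoint} means vertex-disjoint, and
\emph{increasing} is meant in the weak sense. A \emph{labelling} of a graph
with vertex set~$X$ is a map $L\colon X\to\omega$. Given~$L$, we say that a
ray $x_0x_1\ldots$ \emph{dominates}~$f$ if $n\mapsto L(x_n)$ does. Every
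function lies below an increasing one, so only increasing~$f$ need be
considered when showing that a graph is dominating. If a ray $x_0x_1\ldots$
dominates an increasing~$f$, then for all sufficiently large~$k$ we have
\begin{equation}\label{tail}
  L(x_{k+j})\ge f(k+j)\ge f(j)\qquad\text{for every } j\in\omega .
\end{equation}

We write $T_\omega$ for the $\aleph_0$-regular tree. A \emph{subdivision}
of~$T_\omega$ is a tree obtained from it by replacing its edges with paths
of positive length; the original vertices are the \emph{branch vertices}.
When a branch vertex has been chosen as the root, the replacing paths that
lead from a branch vertex~$x$ away from the root will be called the
\emph{arms at}~$x$. The subdivision is \emph{uniform} if, for some choice of
root, any two arms at the same branch vertex have equal length.

\section{Three kinds of dominating graph}

We begin with the graphs that appear in the characterization. The three
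propositions of this section are from~\cite[\S2]{DSS}, as are the ideas of
their proofs; in the last one we have changed the labelling so as to avoid a
distinction of cases.

\begin{propo}\label{rays}
Any union of $\dd$ disjoint rays is dominating.
\end{propo}

\begin{proof}
Take a dominating family of size~$\dd$, and write one of its members along
each ray so that all are used.
\end{proof}

To label a rooted subdivision of~$T_\omega$, we shall assign a number $L(P)$
to each arm~$P$ and give this label to all the vertices of~$P$ except the
first. The root gets label~$0$. Let $d(P)$ be the distance from the root to
the last vertex of~$P$. If $f$ is increasing and at every branch vertex
there is an arm~$P$ with
\begin{equation}\label{arm}
  L(P)\ge f(d(P)),
\end{equation}
then by following such arms from the root we obtain a ray that
dominates~$f$.

\begin{propo}\label{uniform}
Any uniform subdivision of~$T_\omega$ is dominating.
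\end{propo}

\begin{proof}
Choose a root that witnesses uniformity, and assign distinct numbers to the
arms. On the arms at a given branch vertex, $d$~is constant and $L$ is
unbounded. So whatever $f$ is, one of them satisfies~\eqref{arm}.
\end{proof}

\begin{propo}\label{trees}
Any union of $\bb$ disjoint subdivisions of~$T_\omega$ is dominating.
\end{propo}

\begin{proof}
Root the trees, and index them by the members of an unbounded family of
$\bb$ increasing functions. At each branch vertex of the tree with
index~$g$, list the arms as $P_0,P_1,\dots$, choose integers
$a_0<a_1<\cdots$ with $a_i\ge d(P_i)$, and put $L(P_i)=g(a_{i+1})$.

Given an increasing~$f$, take an index~$g$ such that $g(n)>f(n)$ for
infinitely many~$n$. At any branch vertex of the corresponding tree, choose
such an $n\ge a_0$, and let $i$ satisfy $a_i\le n<a_{i+1}$. Then
\[
  L(P_i)\ge g(n)>f(n)\ge f(d(P_i)),
\]
so $P_i$ satisfies~\eqref{arm}.
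\end{proof}

\section{The characterization}

\begin{theor}[Diestel, Shelah and Stepr\={a}ns~\cite{DSS}]\label{main}
The dominating graphs are precisely those that contain at least one of the
following:
\begin{enumerate}
  \item[(i)] a uniform subdivision of~$T_\omega$;
  \item[(ii)] $\bb$ disjoint subdivisions of~$T_\omega$;
  \item[(iii)] $\dd$ disjoint rays.
\end{enumerate}
\end{theor}

We need two lemmas. In both, $G$ is a graph whose vertex set~$X$ may have
any cardinality. Each lemma makes two assertions, which are proved together.

\begin{lemma}\label{order}
If $G$ contains no uniform subdivision of~$T_\omega$, then there are a
well-ordering~$\prec$ of~$X$ and finite sets
$S_n(x)\subseteq X\setminus\{x\}$, for $x\in X$ and $n\in\omega$, such that
$S_n(x)$ meets every path of length at most~$n$ from~$x$ to a vertex
$y\succ x$. If $G$ contains no subdivision of~$T_\omega$ at all, the same
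holds without the restriction on length.
\end{lemma}

\begin{proof}
It is enough to find, in every non-empty $U\subseteq X$, a vertex~$x$ with
finite sets $S_n(x)\subseteq X\setminus\{x\}$ that meet all the paths of the
relevant lengths in~$G$ from~$x$ to $U\setminus\{x\}$. For then we can list
the vertices by transfinite recursion, always taking for~$U$ the set of
those not yet listed.

Suppose that $U$ has no such vertex. Then for each $x\in U$ there is a set
$\mathcal P_x$ of paths from~$x$ to $U\setminus\{x\}$ such that no finite
subset of $X\setminus\{x\}$ meets them all. In the case of the first
assertion, the paths in~$\mathcal P_x$ have only finitely many different
lengths. As a finite union of finite sets is finite, we may then assume that
they all have the same length.

Root $T_\omega$ at a vertex~$t_0$, and list its vertices as $t_0,t_1,\dots$
with parents before children. Represent $t_0$ by any vertex of~$U$. For
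$k=1,2,\dots$ in turn, let $x\in U$ be the vertex representing the parent
of~$t_k$. Add a path from~$\mathcal P_x$ that meets the finite tree built so
far only in~$x$, and let its last vertex, which lies in~$U$,
represent~$t_k$. This produces a subdivision of~$T_\omega$ whose arms at
each branch vertex~$x$ belong to~$\mathcal P_x$. In the case of the first
assertion it is uniform, so in either case the hypothesis is contradicted.
\end{proof}

The second lemma is the estimate announced in the introduction.

\begin{lemma}\label{estimate}
Let $L$ be a labelling of~$G$. If $G$ contains no uniform subdivision
of~$T_\omega$, then there are functions $Q_x\colon\omega\to\omega$, for
$x\in X$, such that whenever a ray~$R$ dominates an increasing function~$H$,
all but finitely many vertices~$x$ of~$R$ satisfy
\[
  Q_x(n)\ge H(n)\quad\text{for infinitely many } n.
\]
If $G$ contains no subdivision of~$T_\omega$ at all, the same holds with
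`for every~$n$' in place of `for infinitely many~$n$'.
\end{lemma}

\begin{proof}
Take $\prec$ and the sets $S_n(x)$ from the corresponding assertion of
Lemma~\ref{order}. Call a move from a vertex~$v$ to a vertex of $S_n(v)$ an
\emph{$n$-jump}. Only finitely many vertices, $x$~among them, can be reached
from~$x$ by a sequence of at most~$n$ such jumps. Let $Q_x(n)$ be the
largest of their labels.

Let $R$ and $H$ be as stated. Some tail of~$R$ has no $\prec$-greatest
vertex: otherwise the greatest vertex of~$R$, the greatest vertex beyond
that one, and so on, would form an infinite descending sequence. No later
tail has a greatest vertex either, since it omits only finitely many
vertices of this one. Together with~\eqref{tail}, this shows that for all
but finitely many vertices~$x$ of~$R$, the tail $x_0x_1\ldots$ starting at
$x_0=x$ has no greatest vertex and satisfies $L(x_j)\ge H(j)$ for every~$j$.

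In such a tail there are infinitely many~$m$ with $x_m\succ x_i$ for all
$i<m$. Consider any one of them. For the first assertion let $n=m$, and for
the second let $n\le m$ be arbitrary. In either case, for each $i<n$ the set
$S_n(x_i)$ meets the path $x_i\ldots x_m$, so there is an $n$-jump
from~$x_i$ to a vertex further along the ray. Starting from~$x_0$, at
most~$n$ of these jumps take us to a vertex~$x_j$ with $j\ge n$. Hence
\[
  Q_x(n)\ge L(x_j)\ge H(j)\ge H(n).
\]
Since $m$ can be arbitrarily large, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A labelling of a subgraph can be extended to the whole graph, so each of
(i)--(iii) is sufficient by Propositions \ref{rays}--\ref{trees}.

Conversely, let $G$ contain none of (i)--(iii), and let $L$ be any labelling
of~$G$. Let $Y$ be the set of vertices covered by a maximal family of
disjoint rays in~$G$, and $Z$ the set covered by a maximal family of
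disjoint subdivisions of~$T_\omega$ in~$G$. The members of these families
are countable, so $|Y|<\dd$ and $|Z|<\bb$. By maximality, every ray meets
$Y$ infinitely often, and $G-Z$ contains no subdivision of~$T_\omega$.

Apply the first assertion of Lemma~\ref{estimate} to~$G$ to obtain
functions~$Q_x$, and the second to $G-Z$ to obtain functions~$Q'_x$. Since
$|Z|<\bb$, some function dominates every $Q_z$ with $z\in Z$. Since
$|Y|<\dd$, some function is dominated by no $Q'_y$ with $y\in Y\setminus Z$.
Let $H$ be increasing and everywhere greater than these two functions.

Suppose that a ray~$R$ dominates~$H$. Each $z\in Z$ satisfies $Q_z(n)<H(n)$
for all large~$n$, so by the lemma $R$ has only finitely many vertices
in~$Z$. By~\eqref{tail}, $R$~therefore has a tail in $G-Z$ that
dominates~$H$. Each $y\in Y\setminus Z$ satisfies $Q'_y(n)<H(n)$ for
some~$n$, so by the lemma this tail has only finitely many vertices in~$Y$,
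a contradiction. Thus no ray dominates~$H$. As $L$ was arbitrary, $G$ is not
dominating.
\end{proof}

\end{document}
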